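\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\biRic}{biRic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\tri}{\operatorname{-triRic}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A flux proof of rigidity for CMC hypersurfaces]{A flux proof of the rigidity of stable CMC hypersurfaces in 5- and 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hong and Yan that complete two-sided stable minimal hypersurfaces are parabolic and totally geodesic in $5$-manifolds with nonnegative Ricci and bi-Ricci curvature and uniformly positive $k$-triRic curvature. The proof rests on an elementary bound for the flux of a harmonic function through a closed hypersurface. It uses no stable Bernstein theorem, curvature estimate, spectral splitting theorem or volume growth estimate, and it removes the bounded geometry hypotheses. It also covers the corresponding results for CMC hypersurfaces in $5$- and $6$-manifolds.
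\end{abstract}
\maketitle

\section{Introduction}
Let $M^n\to (X^{n+1},g)$ be a connected two-sided immersed hypersurface without boundary, with unit normal $\eta$, second fundamental form $A$ and constant mean curvature (CMC) $H=\tr A$. Put $V=|A|^2+\Ric^X(\eta,\eta)$. We call $M$ \emph{stable} if
\begin{equation}\label{stable}
\int_M V\varphi^2\leq \int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(M).
\end{equation}
If $V\geq0$ and $M$ is closed, the choice $\varphi=1$ gives $V\equiv0$. The same conclusion holds if $M$ is \emph{parabolic}, that is, if every smooth positive superharmonic function on $M$ is constant (see \cite{Gri} for equivalent definitions). For complete stable minimal hypersurfaces, $V\equiv 0$ is known in the following cases.
\begin{enumerate}
\item For $n=2$, it suffices that $\Ric^X\geq0$ \cite{FCS,SY82}.
\item For $n=3$, Chodosh, Li and Stryker \cite{CLS} assume nonnegative $2$-intermediate Ricci curvature, uniformly positive scalar curvature and weakly bounded geometry. Hong and Wang \cite{HW4} removed the last assumption when $\sec_X\geq0$.
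\item For $n=4$, Hong and Yan \cite{HY} extended the method of \cite{CLS}, with the $k$-triRic curvature in place of the scalar curvature. Recently Hong and Wang \cite{HW5} treated $\sec_X\geq0$ and uniformly positive scalar curvature, without bounded geometry.
\end{enumerate}

The theorems of \cite{HY} allow negative sectional curvature, so they are not contained in that of \cite{HW5}. Their proof depends on the stable Bernstein theorem in $\mathbb R^5$ \cite{CLMS}, the spectral splitting theorem \cite{APX,CMMR} and the spectral Bishop--Gromov theorem \cite{AX}. We give a proof that quotes none of these. Apart from classical facts, it quotes only the existence of smooth $\mu$-bubbles.

\subsection{Main results}
We use the following curvature conditions from \cite{HY}.

\begin{definition}
Let $e_0,\dots,e_n$ be an orthonormal basis of $T_xX$, and let $K_{ij}$ be the sectional curvature of $e_i\wedge e_j$. For $k,\alpha>0$ set
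\begin{gather*}
\Ric^X_{n-1}=\sum_{j\geq2}K_{1j},\qquad \biRic_X=\sum_{j\geq1}K_{0j}+\sum_{j\geq2}K_{1j},\\
(k,\alpha)\tri_X=k\sum_{j\geq1}K_{0j}+\sum_{j\geq2}K_{1j}+\alpha\sum_{j\geq3}K_{2j}.
\end{gather*}
We write $k\tri_X$ when $\alpha=1$. Lower bounds on these quantities are required at every point and for every orthonormal basis.
\end{definition}

Averaging over the omitted direction shows that
\begin{equation}\label{average}
\Ric^X_{n-1}\geq-c\quad\Longrightarrow\quad \Ric^X\geq-\tfrac{n}{n-1}c\ \text{ and }\ \biRic_X\geq-\tfrac{2n-1}{n-1}c.
\end{equation}

\begin{theorem}\label{main}
Let $(X^5,g)$ satisfy $k\tri_X\geq\delta>0$ for some $k\in[1,2]$. Suppose that $\Ric^X\geq0$ and $\biRic_X\geq0$, as is the case when $\Ric_3^X\geq0$. Then every complete two-sided stable minimal immersion $M^4\to X^5$ is parabolic, has at most two ends, and satisfies $A\equiv0$ and $\Ric^X(\eta,\eta)\equiv0$.
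\end{theorem}

This is \cite[Theorems 1.8 and 1.9]{HY} without the assumption of (weakly) bounded geometry. The CMC versions \cite[Theorems 5.1 and 5.3]{HY} are proved in Section \ref{proofs}, also without that assumption. The simplification comes from the following intrinsic criterion, which holds in every dimension.

\begin{theorem}\label{criterion}
Let $M^n$ be a complete simply connected manifold with $\Ric^M\geq-V$, where $V$ is a smooth function satisfying \eqref{stable}. Suppose that there is $\Lambda<\infty$ such that every ball lies in a smooth bounded open set whose boundary components each have $(n-1)$-volume at most $\Lambda$. Then $M$ is parabolic.
\end{theorem}

Nothing is assumed about the number of boundary components, their diameters, or their distance from the ball.

\subsection{Main ideas}
In \cite{CLS,HY}, Gromov's $\mu$-bubbles \cite{Gro} provide small cross-sections of an end. One then bounds the volume between consecutive cross-sections and builds cutoff functions. This requires a uniform lower bound for $\Ric^M$, which is where the Bernstein theorem and bounded geometry enter. We never estimate the volume between cross-sections. Instead, we suppose that $M$ is nonparabolic and consider a Green potential $G$ of total flux one.
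\begin{enumerate}
\item The Bochner argument of Schoen and Yau \cite{SY76} gives $\nabla^2G\in L^2$.
\item The same argument shows that the whole flux passes through a single boundary component $\Sigma$. This is a form of the known uniqueness of the nonparabolic end \cite{LT,CSZ,LW}.
\item If $E$ is the region beyond $\Sigma$, the divergence theorem for a truncation of $\nabla G$ gives
\[
1=\Big(\int_\Sigma\partial_\nu G\Big)^2\leq2\Vol(\Sigma)\int_E|\nabla G|\,|\nabla^2G|.
\]
The last integral is the tail of a convergent integral. Hence $\Vol(\Sigma)$ is large when $\Sigma$ is far away, which proves Theorem \ref{criterion}.
\item On the other hand, each component of a warped $\mu$-bubble has bounded volume.
\end{enumerate}

To our knowledge, the inequality in (3) and Theorem \ref{criterion} are new. The closest arguments are due to Hong and Wang. In \cite{HW4} they prove parabolicity in dimension three from $\mu$-bubbles and conservation of flux, using spectral splitting and the Gauss--Bonnet formula on level sets; see also \cite{MW}. In \cite{HWs} they bound the volume of stable hypersurfaces in Euclidean space by the flux of a truncated radial field through one component of a bubble.

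Statement (4) is \cite[Lemma 4.7]{HY}, and its method goes back to \cite{CLMS}. We reprove it by applying one variation formula twice: first to the bubble, then to geodesic spheres of a conformal metric on the bubble. The second application is the three-dimensional case of the radial comparison in \cite{HWr}. The use of conformal geodesics in this setting goes back to Shen and Ye \cite{ShY}.

\subsection{Organization}
Section \ref{prelim} collects consequences of the Gauss equation, stability and nonparabolicity. Theorem \ref{criterion} is proved in Section \ref{ends}, and the bubbles are studied in Section \ref{bubbles}. Section \ref{proofs} combines the two.

\section{Preliminary}\label{prelim}
Throughout, $B_R$ is the open ball of radius $R$ about a fixed point $p$ of the complete manifold $M$. We fix Lipschitz cutoffs $0\leq\zeta_R\leq1$ with $\zeta_R=1$ on $B_R$, $\zeta_R=0$ outside $B_{2R}$, and $|\nabla\zeta_R|\leq1/R$.

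\subsection{Curvature conditions}
If $S$ is a symmetric $d\times d$ matrix with trace $\tau$, $d\geq 2$, and $e$ is a unit vector, then
\begin{equation}\label{matrix}
|S|^2+\tau\langle Se,e\rangle-|Se|^2\geq\frac{5-d}{4}\tau^2 .
\end{equation}
Indeed, $\tau S-S^2$ is diagonal in an eigenbasis of $S$, so we may assume that $Se=(\tau-z)e$ for some $z$. The left side is then at least $z^2/(d-1)+\tau(\tau-z)$, whose minimum in $z$ is the right side.

\begin{lemma}\label{gauss}
Let $M^n\to X^{n+1}$ be a two-sided hypersurface, $n\geq3$, and let $e_0=\eta,e_1,\dots,e_n$ be orthonormal. Then
\begin{equation}\label{ric}
\Ric^M(e_1,e_1)+V\geq\biRic_X+\frac{5-n}{4}H^2 .
\end{equation}
Moreover, for $0<\alpha\leq1\leq k$,
\begin{equation}\label{biric}
\sum_{j\geq2}K^M_{1j}+\alpha\sum_{j\geq3}K^M_{2j}+kV\geq(k,\alpha)\tri_X+I,
\end{equation}
where $x=A_{11}$, $y=A_{22}$, $z=H-x-y$ and
\[
I=k\Big(x^2+y^2+\frac{z^2}{n-2}\Big)+x(y+z)+\alpha yz .
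\]
\end{lemma}

\begin{proof}
The sectional curvatures of $M$ are $K^M_{ij}=K_{ij}+A_{ii}A_{jj}-A_{ij}^2$. Thus the left side of \eqref{ric} equals $\biRic_X+|A|^2+HA_{11}-|Ae_1|^2$, and \eqref{matrix} applies. On the left side of \eqref{biric}, each $A_{ij}^2$ with $i<j$ is subtracted at most once and occurs in $kV$ with coefficient $2k$. Discard these terms and use $\sum_{j\geq3}A_{jj}^2\geq z^2/(n-2)$.
\end{proof}

\subsection{The Schoen--Yau inequality}
\begin{lemma}[cf.\ \cite{SY76}]\label{bochner}
Let $M^n$ be complete with $\Ric^M\geq-V$, where $V$ satisfies \eqref{stable}. Let $v$ be smooth with $\nabla v\in L^2$. If $\Delta v$ has compact support, then $\nabla^2v\in L^2$. If $\Delta v\equiv0$, then $\nabla^2v\equiv0$.
\end{lemma}

\begin{proof}
Put $q=|\nabla v|$, and let $\varphi$ be Lipschitz with compact support disjoint from that of $\Delta v$. Integrate Bochner's inequality $\frac12\Delta q^2\geq|\nabla^2v|^2-Vq^2$ against $\varphi^2$, and apply \eqref{stable} to the Lipschitz function $\varphi q$:
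\[
\int\varphi^2|\nabla^2v|^2\leq\int\Big(|\nabla(\varphi q)|^2-2\varphi q\langle\nabla\varphi,\nabla q\rangle\Big)=\int\Big(\varphi^2|\nabla q|^2+q^2|\nabla\varphi|^2\Big).
\]
Where $\nabla^2v$ is trace-free, $|\nabla q|^2\leq\frac{n-1}{n}|\nabla^2v|^2$ almost everywhere. Hence
\[
\int\varphi^2|\nabla^2v|^2\leq n\int|\nabla v|^2|\nabla\varphi|^2 .
\]
Take $\varphi=(1-\zeta_{R_0})\zeta_R$ with $R_0$ large and fixed in the first case, take $\varphi=\zeta_R$ in the second, and let $R\to\infty$.
\end{proof}

\subsection{Nonparabolic manifolds}
We recall some standard facts; compare \cite[Section 3]{HW5}. Let $\cD$ be the completion of $C_c^\infty(M)$ in the norm $\|\nabla\varphi\|_{L^2}$.

\begin{lemma}\label{dirichlet}
If $M$ is complete and nonparabolic, then the Hilbert space $\cD$ embeds continuously in $H^1_{\mathrm{loc}}(M)$. Moreover:
\begin{enumerate}
\item[(a)] $\Vol(M)=\infty$, and the only constant in $\cD$ is zero;
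\item[(b)] $\chi\cD\subset\cD$ if $\chi$ is smooth and bounded and $\nabla\chi$ has compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v>0$ be superharmonic and nonconstant. Integrating $\Delta\log v\leq-|\nabla\log v|^2$ against $\varphi^2$ gives $\int|\nabla\log v|^2\varphi^2\leq4\int|\nabla\varphi|^2$. Therefore
\begin{equation}\label{local}
\int_K\varphi^2\leq C_K\int_M|\nabla\varphi|^2\qquad\text{for all }\varphi\in C^\infty_c(M)
\end{equation}
when $K$ is a small closed ball on which $\nabla v\neq0$. The Poincar\'e inequality on smooth bounded connected domains containing this ball extends \eqref{local} to every compact $K$. This gives the embedding and (b). A constant in $\cD$ has norm zero, so it vanishes. Finally, if $\Vol(M)<\infty$, then $\varphi=\zeta_R$ violates \eqref{local} for large $R$.
\end{proof}

\section{Flux through the ends}\label{ends}
\subsection{The flux inequality}
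The following lemma needs no curvature assumption.

\begin{lemma}\label{flux}
Let $E$ be a smooth domain with compact boundary $\Sigma$ in a complete manifold, and let $\nu$ be the unit normal pointing into $E$. If $v$ is harmonic near $\overline E$ and $\nabla v,\nabla^2v\in L^2(E)$, then
\[
\Big(\int_\Sigma\partial_\nu v\Big)^2\leq2\Vol(\Sigma)\int_E|\nabla v|\,|\nabla^2v| .
\]
\end{lemma}

\begin{proof}
Put $q=|\nabla v|$ and fix $\varepsilon>0$. Consider the smooth vector field
\[
Z=\frac{q^2}{\varepsilon^2+q^2}\nabla v,\qquad\text{for which}\qquad \dv Z=\frac{2\varepsilon^2\,\nabla^2v(\nabla v,\nabla v)}{(\varepsilon^2+q^2)^2}.
\]
Since $\varepsilon^2+q^2\geq\max\{2\varepsilon q,\varepsilon^2\}$, we have
\[
|\nabla v-Z|\leq\frac\varepsilon2,\qquad|Z|\leq\frac{q^2}{2\varepsilon},\qquad|\dv Z|\leq\frac{q\,|\nabla^2v|}{\varepsilon}.
\]
In particular $Z$ and $\dv Z$ are integrable on $E$. As in \cite{Ga}, apply the divergence theorem to $\zeta_RZ$ and let $R\to\infty$ to get $\int_\Sigma\langle Z,\nu\rangle=-\int_E\dv Z$. Thus
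\[
\Big|\int_\Sigma\partial_\nu v\Big|\leq\frac\varepsilon2\Vol(\Sigma)+\frac1\varepsilon\int_E|\nabla v|\,|\nabla^2v| .
\]
Take the infimum over $\varepsilon$.
\end{proof}

\subsection{The parabolicity criterion}
\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $M$ is nonparabolic. Fix $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$. By Lemma \ref{dirichlet} and the Riesz representation theorem, there is $G\in\cD$ with
\begin{equation}\label{green}
\int_M\langle\nabla G,\nabla\varphi\rangle=\int_M\rho\varphi\qquad\text{for all }\varphi\in\cD .
\end{equation}
Then $G$ is smooth and $\Delta G=-\rho$. By Lemma \ref{bochner}, $|\nabla G|\,|\nabla^2G|$ is integrable.

Let $R>1$, and let $\Omega\supset B_R$ be as in the hypothesis. The outward flux of $\nabla G$ through $\partial\Omega$ is $-1$, so the flux through some component $\Sigma$ is nonzero. Since $M$ is simply connected, $\Sigma$ separates $M$ into two components. One contains $B_R$. Call the other $E$, and let $\nu$ point into $E$. We claim that
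\begin{equation}\label{one}
\int_\Sigma\partial_\nu G=-1 .
\end{equation}

Choose a smooth function $\chi$ that vanishes on $M\setminus E$ and equals $1$ on $E$ outside a bounded set. By the Riesz theorem there is $\varphi_0\in\cD$ such that $\nabla(\chi-\varphi_0)$ is $L^2$-orthogonal to $\nabla\varphi$ for all $\varphi\in\cD$. Then $\chi-\varphi_0$ is harmonic with finite energy, so its gradient is parallel by Lemma \ref{bochner}. As $\Vol(M)=\infty$, it is a constant $c$. Hence $\chi-c\in\cD$. Since $\chi-\chi^2$ has compact support, Lemma \ref{dirichlet}(b) gives
\[
c-c^2=(\chi+c-1)(\chi-c)+(\chi-\chi^2)\in\cD .
\]
Thus $c\in\{0,1\}$ by Lemma \ref{dirichlet}(a). The divergence theorem for $(1-\chi)\nabla G$ on $E$, followed by \eqref{green}, gives
\[
\int_\Sigma\partial_\nu G=\int_M\langle\nabla G,\nabla\chi\rangle=\int_M\rho\,(\chi-c)=-c .
\]
The left side is nonzero, which proves \eqref{one}.

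Lemma \ref{flux} now yields
\[
1\leq2\Lambda\int_{M\setminus B_R}|\nabla G|\,|\nabla^2G| .
\]
This is false for large $R$.
\end{proof}

\section{Bubbles of bounded volume}\label{bubbles}
\subsection{Warped $\mu$-bubbles}
Let $f$ be a smooth function on a Riemannian manifold. For a hypersurface $\Sigma$ with unit normal $\nu$, write $A_\Sigma=\nabla\nu$, $H_\Sigma=\tr A_\Sigma$ and $f_\nu=\partial_\nu f$. The weighted mean curvature of $\Sigma$ is
\[
m=H_\Sigma+f_\nu .
\]
If $\Sigma$ moves with normal speed $\psi$, then
\begin{align*}
\partial_tH_\Sigma&=-\Delta_\Sigma\psi-\big(|A_\Sigma|^2+\Ric(\nu,\nu)\big)\psi,\\
\partial_tf_\nu&=(\Delta f-\Delta_\Sigma f-H_\Sigma f_\nu)\psi-\langle\nabla^\Sigma f,\nabla^\Sigma\psi\rangle .
\end{align*}
When $\psi>0$, we write $\psi=e^{w-f}$ and add these formulas to obtain
\begin{equation}\label{variation}
\begin{split}
\psi^{-1}\partial_tm={}&\Delta f-H_\Sigma f_\nu-|A_\Sigma|^2-\Ric(\nu,\nu)\\
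&-\Delta_\Sigma w-|\nabla^\Sigma w|^2+\langle\nabla^\Sigma w,\nabla^\Sigma f\rangle .
\end{split}
\end{equation}

We quote the standard existence theorem.

\begin{proposition}[{\cite[Proposition 2.1]{Zhu}, \cite[Proposition 12]{CL}}]\label{existence}
Let $N$ be a compact connected Riemannian manifold of dimension at most $7$ whose boundary is the disjoint union of nonempty closed hypersurfaces $\partial_\pm N$. Let $f\in C^\infty(N)$, and let $h\in C^\infty(\mathring N)$ tend to $\pm\infty$ at $\partial_\pm N$. Fix a small collar $U_0$ of $\partial_+N$. Then
\[
\mathcal A(U)=\int_{\partial^*U\cap\mathring N}e^f-\int_N(\mathbf 1_U-\mathbf 1_{U_0})\,h\,e^f
\]
has a minimizer among Caccioppoli sets with $U\triangle U_0\Subset\mathring N$. Its boundary in $\mathring N$ is a smooth closed hypersurface.
\end{proposition}

\begin{lemma}\label{bubble}
Let $M^n$ be complete and noncompact, $n\leq7$. Suppose that $\Delta f\leq-kV-\frac1k|\nabla f|^2$ for some $k>0$. Given $R,\varepsilon>0$, there is a smooth bounded open set $\Omega\supset B_R$ such that each component $\Sigma$ of $\partial\Omega$ carries a smooth function $w$ with
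\begin{equation}\label{bubbleineq}
\begin{split}
-\Delta_\Sigma w-\Big(1-\frac k4\Big)|\nabla^\Sigma w|^2\geq{}&\Ric^M(\nu,\nu)+kV-\varepsilon(1+m^2)\\
&+|A_\Sigma|^2+H_\Sigma f_\nu+\frac1kf_\nu^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be smooth with $|r-d(p,\cdot)|\leq1$ and $|\nabla r|\leq2$. Choose regular values $a>R+1$ and $b>a+2\pi/\varepsilon$. On $\{a<r<b\}$ set
\[
h=\cot\frac{\pi(r-a)}{b-a},\qquad\text{so that}\qquad|\nabla h|\leq\varepsilon(1+h^2).
\]
Apply Proposition \ref{existence} to each component of $\{a\leq r\leq b\}$ that meets both level sets. Let $\Omega$ be the union of these minimizers, the set $\{r\leq a\}$, and the components that miss $\{r=b\}$.

Let $\Sigma$ be a component of $\partial\Omega$, with outward normal $\nu$. The first variation of $\mathcal A$ is $\int_\Sigma(m-h)\psi e^f$, so $m=h$ on $\Sigma$. The second variation is $\int_\Sigma\psi(L\psi)e^f\geq0$, where $L\psi=\partial_tm-h_\nu\psi$. The operator $L$ is self-adjoint for the weight $e^f$, so its positive first eigenfunction $\psi=e^{w-f}$ satisfies $L\psi\geq0$. For this speed,
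\[
\psi^{-1}\partial_tm\geq h_\nu\geq-\varepsilon(1+m^2).
\]
Insert this in \eqref{variation}. Then use the hypothesis on $\Delta f$, the identity $|\nabla f|^2=|\nabla^\Sigma f|^2+f_\nu^2$, and the inequality $\langle\nabla^\Sigma w,\nabla^\Sigma f\rangle-\frac1k|\nabla^\Sigma f|^2\leq\frac k4|\nabla^\Sigma w|^2$.
\end{proof}

\subsection{A volume bound in dimension three}
The next bound is due to Chodosh, Li, Minter and Stryker \cite[Theorem 5.1]{CLMS}, who used a weighted isoperimetric profile. We derive it from \eqref{variation} by Bishop's argument; compare \cite{HWr}.

\begin{lemma}\label{bishop}
Let $(N^3,g)$ be closed and connected. If $\Ric\geq\Delta f+\frac12|\nabla f|^2+2\kappa^2$ for a smooth function $f$ and a constant $\kappa>0$, then $\Vol(N)\leq2\pi^2\kappa^{-3}$.
\end{lemma}

\begin{proof}
Normalize $\min f=f(o)=0$. Let $(t,\theta)$ be geodesic polar coordinates of $e^{2f}g$ about $o$, defined off the cut locus. All other quantities refer to $g$. The spheres $\{t=\text{const}\}$ move with normal speed $e^{-f}$. Let $J\,d\theta$ be their area element. Along each ray, let $s$ be arclength and let a prime denote $d/ds$. Then $ds=e^{-f}dt$, and the volume element of $N$ is $J\,ds\,d\theta$.

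The spheres have mean curvature $\sigma=J'/J$, so $m=\sigma+f'$. Formula \eqref{variation} with $w=0$ gives
\[
m'\leq-2\kappa^2-\tfrac12(f')^2-\sigma f'-\tfrac12\sigma^2=-2\kappa^2-\tfrac12m^2 .
\]
The function $F=(e^fJ)^{1/2}$ has $m=2F'/F$. Hence $F''+\kappa^2F\leq0$, with $F(0)=0$ and $F'(0)=1$. By Sturm comparison, $s\leq\pi/\kappa$ and $F\leq\kappa^{-1}\sin\kappa s$ before the cut locus. Since $f\geq0$, we have $J\leq F^2$, and so
\[
\Vol(N)\leq4\pi\int_0^{\pi/\kappa}\kappa^{-2}\sin^2\kappa s\,ds=2\pi^2\kappa^{-3}.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{proofs}
\subsection{Case 1: $n=4$}
Theorem \ref{main} is the case $H=0$ of the following result.

\begin{theorem}\label{four}
Let $M^4\to X^5$ be a complete two-sided stable immersion with constant mean curvature $H$. Suppose that, for some $k\in[1,2]$,
\[
\biRic_X+\frac14H^2\geq0,\qquad k\tri_X+\frac{2k^2+k-2}{8k-6}H^2\geq\delta>0 .
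\]
Then $M$ is parabolic. If also $\Ric^X+\frac14H^2\geq0$, then $M$ is umbilic, $\Ric^X(\eta,\eta)\equiv-\frac14H^2$, and $M$ has at most two ends.
\end{theorem}

\begin{remark}
By \eqref{average}, the hypotheses on $\biRic_X$ and $\Ric^X$ follow from $\Ric^X_3+\frac3{28}H^2\geq0$. Thus both parts of \cite[Theorem 5.1]{HY} are included.
\end{remark}

\begin{proof}
Stability is equivalent to the existence of a smooth $u>0$ with $\Delta u+Vu\leq0$ \cite{FCS}, so it passes to the universal cover. Superharmonic functions lift as well, and closed manifolds are parabolic. To prove parabolicity, we may therefore assume that $M$ is simply connected and noncompact.

By \eqref{ric}, $\Ric^M\geq-V$. In \eqref{biric} with $\alpha=1$, put $s=x+y$. Then
\[
I\geq\frac{2k+1}{4}s^2+sz+\frac k2z^2\geq\frac{2k^2+k-2}{8k-6}H^2 .
\]
The first step drops $\frac{2k-1}4(x-y)^2$, and the second minimizes over $s+z=H$. Hence, for all orthonormal $\nu,e\in TM$,
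\begin{equation}\label{positive}
\Ric^M(\nu,\nu)+\Ric^M(e,e)-K^M(\nu,e)+kV\geq\delta .
\end{equation}

Apply Lemma \ref{bubble} with $f=k\log u$, $\varepsilon=\frac12\min\{1,\delta\}$ and any $R$. For a component $\Sigma$ of $\partial\Omega$ and a unit vector $e\in T\Sigma$, the Gauss equation reads
\begin{equation}\label{gaussSigma}
\Ric^\Sigma(e,e)=\Ric^M(e,e)-K^M(\nu,e)+H_\Sigma A_\Sigma(e,e)-|A_\Sigma e|^2 .
\end{equation}
Add this to \eqref{bubbleineq}. Using $k\leq2$, \eqref{positive}, and \eqref{matrix} with $d=3$, we find
\begin{align*}
\Ric^\Sigma(e,e)-\Delta_\Sigma w-\tfrac12|\nabla^\Sigma w|^2
&\geq\delta+\tfrac12H_\Sigma^2+H_\Sigma f_\nu+\tfrac12f_\nu^2-\varepsilon(1+m^2)\\
&=\delta+\tfrac12m^2-\varepsilon(1+m^2)\geq\tfrac12\delta .
\end{align*}
Lemma \ref{bishop} gives $\Vol(\Sigma)\leq16\pi^2\delta^{-3/2}$. By Theorem \ref{criterion}, $M$ is parabolic.

Return to the original hypersurface and suppose that $\Ric^X+\frac14H^2\geq0$. Then
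\[
V=\big(|A|^2-\tfrac14H^2\big)+\big(\Ric^X(\eta,\eta)+\tfrac14H^2\big)
\]
is a sum of two nonnegative terms. Thus $u$ is superharmonic, hence constant, and both terms vanish. Now \eqref{ric} gives $\Ric^M\geq0$, so $M$ has at most two ends by the Cheeger--Gromoll theorem \cite{CG}.
\end{proof}

\subsection{Case 2: $n=5$}
In this case only, we quote the volume bound of Antonelli and Xu \cite[Theorem 1]{AX} in place of Lemma \ref{bishop}. Let $\Sigma^4$ be closed and connected, and let $\lambda>0$ and $0\leq\gamma\leq\frac32$. Their theorem states that
\begin{equation}\label{AX}
\Ric^\Sigma\geq\gamma\frac{\Delta_\Sigma\vartheta}{\vartheta}+3\lambda\ \text{ for a smooth }\vartheta>0\quad\Longrightarrow\quad\Vol(\Sigma)\leq\frac{\Vol(\mathbb S^4)}{\lambda^2}.
\end{equation}

\begin{theorem}\label{five}
Let $M^5\to X^6$ be a complete two-sided stable immersion with constant mean curvature $H$. Suppose that, for $k=1.001$ and $\alpha=0.99$,
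\[
\biRic_X\geq0,\qquad(k,\alpha)\tri_X+\frac1{50}H^2\geq\delta>0 .
\]
Then $M$ is parabolic. If also $\Ric^X+\frac15H^2\geq0$, then $M$ is umbilic, $\Ric^X(\eta,\eta)\equiv-\frac15H^2$, and $M$ has at most two ends.
\end{theorem}

\begin{remark}
These values of $k$ and $\alpha$ are taken from \cite[Remark 4.8]{HY}. The coefficient of $H^2$ in \cite[Theorem 5.3]{HY} is the least eigenvalue of the matrix $P$ in the proof of \cite[Proposition 4.6]{HY}. Testing $P$ on $(-1,-1,1,1,1)$ shows that it is at most $0.007<\frac1{50}$. In view of \eqref{average}, Theorem \ref{five} contains both parts of that theorem, and it adds the bound on the number of ends.
\end{remark}

\begin{proof}
Again $\Ric^M\geq-V$ by \eqref{ric}, so only the volume bound for the bubbles needs a new argument.

In \eqref{biric}, put $a=z+\frac32(x+y)$ and $b=\frac12(x-y)$. Then $y=a-b-H$ and $z=3H-2a$. Since $k\geq1$, we have $I\geq\frac13a^2+b^2-\frac1{100}yz$, and hence
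\[
100I\geq35a^2+100b^2-2ab-5aH+3bH+3H^2\geq2H^2 .
\]
The last step uses $2ab\leq a^2+b^2$, $10aH\leq25a^2+H^2$ and $-6bH\leq9b^2+H^2$. So the left side of \eqref{biric} is at least $\delta$.

Take $f=k\log u$ in Lemma \ref{bubble}, and add $\alpha$ times \eqref{gaussSigma} to \eqref{bubbleineq}. This gives
\[
\alpha\Ric^\Sigma(e,e)-\Delta_\Sigma w-\Big(1-\frac k4\Big)|\nabla^\Sigma w|^2\geq\delta+Q-\varepsilon(1+m^2),
\]
where
\[
Q=|A_\Sigma|^2+\alpha\big(H_\Sigma A_\Sigma(e,e)-|A_\Sigma e|^2\big)+H_\Sigma f_\nu+\frac1kf_\nu^2 .
\]
To bound $Q$ from below we may assume, as for \eqref{matrix}, that $A_\Sigma e=se$. With $t=H_\Sigma-s$,
\[
Q\geq\Big[s^2+\frac{t^2}3+\alpha st-\frac k4(s+t)^2\Big]+\frac1k\Big(f_\nu+\frac k2(s+t)\Big)^2 .
\]
The bracket is positive definite, because $k<4$ and its discriminant is $\frac43(k-1)-\alpha(k-\alpha)<0$. Hence $Q\geq\beta(s+t+f_\nu)^2=\beta m^2$ for a numerical constant $\beta>0$.

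Choose $\varepsilon=\min\{\beta,\delta/2\}$ and put $\vartheta=e^{(1-k/4)w}$. Then
\[
\Ric^\Sigma\geq\gamma\frac{\Delta_\Sigma\vartheta}{\vartheta}+\frac{\delta}{2\alpha},\qquad\gamma=\frac4{(4-k)\alpha}<\frac32 .
\]
By \eqref{AX}, $\Vol(\Sigma)$ is bounded in terms of $\delta$ alone. The rest of the proof of Theorem \ref{four} applies, with $\frac15H^2$ in place of $\frac14H^2$.
\end{proof}

\end{document}
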